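\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ve}{\textup{\textsf{v}}}
\newcommand{\e}{\textup{\textsf{e}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\supp}{supp}
\let\le\leqslant
\let\ge\geqslant

\title[Flow reconfiguration via three spanning trees]{Nowhere-zero flow reconfiguration\\ via three spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit nowhere-zero flow reconfiguration, in which a flow is modified on one cycle at a time and no edge may ever become zero. Esperet, Hendrey, Lagoutte, Marseloo, Norin and Steiner proved that any two nowhere-zero $A$-flows of a 2-edge-connected graph are connected in this way if $A=\Z_2^8$, or if $A$ is a large enough abelian group.

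We derive both results directly from the tree packing theorem.
\begin{itemize}
\item For $\Z_2^8$ the proof is a short greedy argument, and it uses at most $4|E(G)|$ moves in a graph $G$.
\item For large groups, a second short argument applies whenever $|A|\ge 3^{10}$.
\item With a little more work, the method covers $\Z_2^3$, all abelian groups of order at least $3^7$, and integer $30$-flows.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

A reconfiguration problem asks whether any solution of a combinatorial problem can be turned into any other by small changes, without leaving the set of solutions. Esperet, Hendrey, Lagoutte, Marseloo, Norin and Steiner~\cite{EHLMNS} raised this question for nowhere-zero flows.

\smallskip

Let $G$ be an oriented graph and $A$ an abelian group. A map $f\colon E(G)\to A$ is an \emph{$A$-flow} if inflow equals outflow at every vertex, and it is \emph{nowhere-zero} if it never takes the value $0$. A \emph{$k$-flow} is a $\Z$-flow with values in $[-k+1,k-1]$. Call two flows adjacent if the edges on which they differ form a cycle. This defines a graph $\F(G,A)$ on the nowhere-zero $A$-flows of $G$, and a graph $\F(G,k)$ on its nowhere-zero $k$-flows.

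\smallskip

For a 2-edge-connected graph $G$, Jaeger~\cite{Jaeger} and Kilpatrick~\cite{Kilpatrick} showed that $\F(G,\Z_2^3)$ is non-empty, and Seymour~\cite{Seymour} showed the same for $\F(G,6)$. The following counterparts of these existence theorems were proposed in~\cite{EHLMNS}.

\begin{problem}\label{pb:group}
Find an abelian group $A$ for which $\F(G,A)$ is connected whenever $G$ is 2-edge-connected.
\end{problem}

\begin{problem}\label{pb:int}
Find an integer $k\ge5$ for which $\F(G,k)$ is connected whenever $G$ is 2-edge-connected.
\end{problem}

The main theorem of~\cite{EHLMNS} (Theorem~6.15 there) is that $\Z_2^8$ solves Problem~\ref{pb:group}. Its proof is an induction. The group is split at random, a density lemma produces a short cycle or a short subdivision of a 3-edge-connected graph, and this subgraph is contracted. Each move of the smaller graph is then simulated with the help of a choosability theorem of DeVos~\cite{DeVos}. Using also group connectivity~\cite{JLPT} and the 6-flow theorem, the same authors extended the result to all groups of order at least about $1.15\cdot10^{694}$ \cite[Theorem~6.23]{EHLMNS}.

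Cranston, Li, Su, Wang and Xu~\cite{CLSWX} adapted that method to 4-edge-connected graphs, where they obtained the bound $5.3\cdot10^6$. Goel~\cite[Section~1]{Goel} reports two further works, which solve Problem~\ref{pb:group} for $|A|\ge3024$ and for some smaller groups such as $\Z_{55}$, and Problem~\ref{pb:int} for some odd $k$ such as $729$. We know these two works only through that summary, so we compare statements with them but not proofs.

\smallskip

Our main contribution is a short proof of the theorem on $\Z_2^8$ (Theorem~\ref{thm:main}). Color each edge with the index of one of its non-zero coordinates. Coordinate $j$ can then be changed freely along any cycle with no edge of color $j$, and this allows us to give color $j$ to an edge of that cycle. Guided by the three spanning trees of the classical proof of the 8-flow theorem, we recolor greedily until only the colors $1,2,3$ remain. The other coordinates are then unconstrained, and the theorem follows at once. The only result we quote for this is the tree packing theorem. There is no random splitting, density lemma, choosability theorem or simulation of moves, and the path we obtain has linear length.

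\smallskip

The same three trees give a short proof for large groups (Theorem~\ref{thm:large}). The rest of the paper is not needed for these two proofs. There we show that every direct product of three non-trivial groups solves Problem~\ref{pb:group}. This includes $\Z_2^3$, and it lowers the bound for arbitrary abelian groups to $2187$. We deduce that $k=30$ solves Problem~\ref{pb:int}.

\subsection*{Outline}
Section~\ref{sec:prel} collects standard facts on flows and spanning trees. Section~\ref{sec:group} contains the new proofs of the two theorems of~\cite{EHLMNS}. Products of three groups are treated in Section~\ref{sec:three} and integer flows in Section~\ref{sec:int}. Section~\ref{sec:ccl} contains some closing remarks.

\section{Preliminaries}\label{sec:prel}

\subsection{Flows and cycles}
Graphs are finite and come with a fixed orientation. Multiple edges and loops are allowed, a loop counts as a cycle, and a graph with one vertex counts as 3-edge-connected. We denote the numbers of vertices and edges of $G$ by $\ve(G)$ and $\e(G)$, and we identify cycles and forests with their edge sets. The \emph{support} $\supp(f)$ of a flow $f$ is the set of edges where it is non-zero.

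For a cycle $C$ with a direction of traversal, let $\chi_C$ be the $2$-flow that sends one unit around $C$. To \emph{add $a$ along $C$} is to add the flow $a\chi_C$.

\begin{lemma}\label{lem:dec}
Let $G$ be a graph.
\begin{enumerate}[(i)]
\item Every $A$-flow $f$ is a sum of at most $\e(G)$ flows $a\chi_C$ with $a\in A$ and $C\subseteq\supp(f)$.
\item Every non-negative $\Z$-flow is a sum of flows $\chi_C$ over directed cycles $C$, with repetitions allowed. Every $2$-flow is a sum of flows $\chi_C$ over edge-disjoint cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
By conservation, a non-empty support contains a cycle $C$, which can be chosen directed if the flow is non-negative. In (i), subtract a flow $a\chi_C$ that cancels one edge, and repeat. In (ii), subtract $\chi_C$ and repeat. For a $2$-flow, first reverse the edges of value $-1$.
\end{proof}

\subsection{Flow reconfiguration}
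We write $f\sim g$ if $f$ and $g$ are nowhere-zero and lie in the same component of the reconfiguration graph. As in~\cite{EHLMNS}, edge-cuts of size two can be eliminated.

\begin{observation}\label{obs:3ec}
For every 2-edge-connected graph $G$ there is a 3-edge-connected graph $G'$ with $\e(G')\le\e(G)$ such that $\F(G,A)\cong\F(G',A)$ and $\F(G,k)\cong\F(G',k)$ for all $A$ and $k$.
\end{observation}

\begin{proof}
Let $\{e,e'\}$ be an edge-cut. Restriction is a bijection from the flows of $G$ to those of $G/e$. As $f(e)=\pm f(e')$ for every flow $f$, it matches the nowhere-zero flows of the two graphs, and also their $k$-flows. A cycle of $G$ either contains both $e$ and $e'$ or stays on one side of the cut. Hence $C\mapsto C\setminus\{e\}$ is a bijection between the cycles of $G$ and those of $G/e$, and adjacency is preserved in both directions. The graph $G/e$ is 2-edge-connected, so we can repeat until no 2-edge-cut is left.
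\end{proof}

\subsection{Spanning trees}
We use the tree packing theorem of Nash-Williams and Tutte.

\begin{theorem}[\cite{NW,Tutte61}]\label{thm:nwt}
A graph has $t$ edge-disjoint spanning trees if and only if, for every partition of its vertex set into $p\ge2$ non-empty parts, at least $t(p-1)$ edges join different parts.
\end{theorem}

The following consequence underlies the 8-flow theorem~\cite{Jaeger,Kilpatrick}. Its last sentence is not needed before Section~\ref{sec:three}.

\begin{corollary}\label{cor:trees}
Every 3-edge-connected graph has spanning trees $T_1,T_2,T_3$ with $T_1\cap T_2\cap T_3=\emptyset$. They can be chosen to avoid any one prescribed edge.
\end{corollary}

\begin{proof}
A partition into $p\ge2$ parts is crossed by at least $3p/2$ edges. Delete the prescribed edge, if any, and double all other edges. At least $3p-2$ edges now cross, so the new graph has three edge-disjoint spanning trees. Each original edge is used by at most two of them.
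\end{proof}

Call a set $I\subseteq E(G)$ \emph{removable} if $G-I$ is connected. By assigning each edge to a tree that misses it, we see that \emph{the edge set of a 3-edge-connected graph has a partition into three (possibly empty) removable sets}.

\section{Group flow reconfiguration}\label{sec:group}

We treat $\Z_2^8$ in Section~\ref{sec:main}, and large groups in Section~\ref{sec:large}.

\subsection{The case of \texorpdfstring{$\Z_2^8$}{Z2\^{}8}}\label{sec:main}
Let $A=A_1\times\dots\times A_r$ be a product of non-trivial abelian groups, and fix a non-zero element $\alpha_j$ in each $A_j$. The case to keep in mind is $r=8$, $A_j=\Z_2$ and $\alpha_j=1$. We view each $A_j$ as a subgroup of $A$, and write $A$-flows as $f=(f_1,\dots,f_r)$.

A \emph{coloring} is an arbitrary map $c\colon E(G)\to\{1,\dots,r\}$. It \emph{certifies} $f$ if $f_{c(e)}(e)\ne0$ for every edge $e$. Thus a flow is nowhere-zero exactly when some coloring certifies it. An edge \emph{can take color $j$} if it lies on a cycle with no edge of color $j$; in particular, its own color is not $j$. Changing the color of such an edge to $j$ is called a \emph{step}.

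\begin{observation}\label{obs:step}
If $c$ certifies $f$ and $c'$ is obtained from $c$ by a step, then $c'$ certifies a flow that is equal or adjacent to $f$.
\end{observation}

\begin{proof}
Suppose that $e$ receives color $j$, and let $C$ be a cycle through $e$ with no edge of color $j$ in $c$. Add along $C$ the element of $A_j$ that turns $f_j(e)$ into $\alpha_j$. On every other edge, the coordinate named by its color is unchanged.
\end{proof}

Steps are supplied by the following form of the matroid augmentation property.

\begin{lemma}\label{lem:aug}
If $I$ is removable and fewer than $|I|$ edges of $G$ have color $j$, then some edge of $I$ can take color $j$.
\end{lemma}

\begin{proof}
Let $T$ be a spanning tree of $G-I$. The set $T\cup I$ has $\ve(G)-1+|I|$ edges, so at least $\ve(G)$ of them do not have color $j$. These edges contain a cycle, which meets $I$ because $T$ is a tree.
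\end{proof}

This is all we need for the main theorem of~\cite{EHLMNS}.

\begin{theorem}\label{thm:main}
Let $A$ be $\Z_2^8$, or any product of $r\ge6$ non-trivial abelian groups. For every 2-edge-connected graph $G$, the graph $\F(G,A)$ is connected and has diameter at most $4\,\e(G)$.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:3ec} we may assume that $G$ is 3-edge-connected. Partition $E(G)$ into removable sets $I_1,I_2,I_3$. Write $A=B\times B'$, where $B$ is the product of the first three factors, and let $f$ and $g$ be nowhere-zero $A$-flows.

Start with a coloring that certifies $f$. As long as some edge has a color larger than $3$, the colors $1,2,3$ cover fewer than $|I_1|+|I_2|+|I_3|$ edges, so some color $j\le3$ appears on fewer than $|I_j|$ edges. By Lemma~\ref{lem:aug} an edge of $I_j$ can take color $j$, and we perform this step. An edge of $I_j$ is only ever given color $j$, so no edge is recolored twice. After at most $\e(G)$ steps, only the colors $1,2,3$ remain. By Observation~\ref{obs:step}, $f$ is therefore within distance $\e(G)$ of a flow $(u,u')$ whose $B$-component $u$ is nowhere-zero.

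Using the colors $4,5,6$ instead, $g$ is within distance $\e(G)$ of a flow $(v,v')$ whose $B'$-component $v'$ is nowhere-zero. By Lemma~\ref{lem:dec}(i), we can go from $(u,u')$ to $(u,v')$ without changing $u$, and then to $(v,v')$ without changing $v'$, using at most $\e(G)$ cycles each time. All flows on the way are nowhere-zero.
\end{proof}

The final device, changing one component while the other is nowhere-zero, is Observation~6.12 of~\cite{EHLMNS}.

\subsection{Large abelian groups}\label{sec:large}
When $A$ has few direct factors, we replace $B$ and $B'$ by two small subsets of $A$. The idea of alternating between two kinds of moves, each preparing the ground for the other, comes from~\cite[Section~6]{EHLMNS}.

Call $t$ elements of $A$ \emph{independent} if their $3^t$ combinations with coefficients in $\{-1,0,1\}$ are distinct. Suppose that $a_1,a_2,a_3,b_1,b_2,b_3$ are independent, and let $P_a$ be the set of the $27$ such combinations of $a_1,a_2,a_3$. Note that $0\in P_a=-P_a$. For an $A$-flow $f$, put
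\[
Z_a(f)=\{e\in E(G): f(e)\in P_a\},
\]
and say that $f$ is \emph{$a$-free} if this set is empty. An \emph{$a$-shift} is a flow $s=z_1a_1+z_2a_2+z_3a_3$, where $z_1,z_2,z_3$ are $2$-flows. We use the same terms for $b$, and everything below remains true with $a$ and $b$ exchanged.

By Lemma~\ref{lem:dec}(ii), an $a$-shift $s$ can be added to $f$ one cycle at a time so that each intermediate flow has the form
\begin{equation}\label{eq:partial}
f+z_1'a_1+z_2'a_2+z_3'a_3,\qquad\text{with } z_j'(e)\in\{0,z_j(e)\}\text{ for all $j$ and $e$.}
\end{equation}
These flows are non-zero outside $Z_a(f)$, which gives the following.

\begin{observation}\label{obs:free}
If $f$ is $a$-free and $s$ is an $a$-shift, then $f\sim f+s$.
\end{observation}

\begin{lemma}\label{lem:shift}
Let $f$ be an $A$-flow in a 3-edge-connected graph $G$.
\begin{enumerate}[(i)]
\item There is an $a$-shift $s$ such that $f+s$ is $b$-free.
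\item If $f$ is nowhere-zero, there is a flow $f'\sim f$ with $|Z_b(f')|\le\frac23|Z_a(f)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By independence, each edge $e$ has at most one vector $\phi(e)\in\{-1,0,1\}^3$ with $f(e)+\sum_j\phi_j(e)a_j\in P_b$. If there is none, choose $\phi(e)$ arbitrarily. Then every $a$-shift $s=\sum_j z_ja_j$ satisfies
\begin{equation}\label{eq:protect}
z_j(e)\ne\phi_j(e)\text{ for some }j\quad\Longrightarrow\quad (f+s)(e)\notin P_b.
\end{equation}

Let $F$ be a maximal forest of a spanning subgraph $H$ of $G$, and let $j\le3$. There is a $2$-flow $z_j$, supported in $H$, that differs from $\phi_j$ on every edge of $E(H)\setminus F$. Indeed, take the symmetric difference of the fundamental cycles of the edges $e\in E(H)\setminus F$ with $\phi_j(e)=0$, split it into edge-disjoint cycles, and send one unit around each. For (i), apply this with $H=G$ and $F=T_j$, where $T_1,T_2,T_3$ come from Corollary~\ref{cor:trees}, and use~\eqref{eq:protect}.

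\smallskip

We turn to (ii). If $e\in Z_a(f)$, then $\phi(e)$ is the coefficient vector of $-f(e)\ne0$, so $\phi(e)\ne0$. We can thus partition $Z_a(f)$ into sets $X_1,X_2,X_3$ such that $\phi_j(e)\neq0$ for all $e\in X_j$. Each edge lies in at most two of the trees. Averaging over the three cyclic renumberings of the trees, we may assume that
\[
\textstyle\sum_j|T_j\cap X_j|\le\frac23|Z_a(f)|.
\]
Extend $T_j\setminus X_j$ to a maximal forest $F_j$ of $G-X_j$. This adds at most $|T_j\cap X_j|$ edges. Construct $z_j$ as above from $H=G-X_j$ and $F=F_j$, and let $f'=f+\sum_jz_ja_j$.

As $z_j$ vanishes on $X_j$, it differs from $\phi_j$ on every edge of $G$ outside $F_j$. By~\eqref{eq:protect}, we have $Z_b(f')\subseteq F_1\cap F_2\cap F_3$. Since $T_1\cap T_2\cap T_3=\emptyset$, each edge of this set is one of the added edges, and the bound follows. Finally, the flows~\eqref{eq:partial} are non-zero outside $Z_a(f)$. They are also non-zero on each $e\in X_j$ by~\eqref{eq:protect}, because $z_j'(e)=0\ne\phi_j(e)$ and $0\in P_b$. Hence $f'\sim f$.
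\end{proof}

\begin{lemma}\label{lem:cyclic}
If $A$ is a product of $r$ cyclic groups and $|A|\ge3^{r+5}$, then $\F(G,A)$ is connected for every 2-edge-connected graph $G$.
\end{lemma}

\begin{proof}
The elements $1,3,\dots,3^{t-1}$ are independent in $\Z$, and in $\Z_n$ for $n\ge3^t$, as their combinations are $3^t$ consecutive integers. A union of independent families from different factors is independent. If the factors have finite orders $n_1,\dots,n_r$, then $\sum_i\lfloor\log_3n_i\rfloor>\log_3|A|-r\ge5$. So in all cases $A$ has six independent elements $a_1,a_2,a_3,b_1,b_2,b_3$.

We may assume that $G$ is 3-edge-connected. Apply Lemma~\ref{lem:shift}(ii) repeatedly, exchanging $a$ and $b$ each time. This connects any nowhere-zero flow to a $b$-free flow, so it remains to connect two $b$-free flows $f$ and $g$.

By Lemma~\ref{lem:dec}(i) there are $A$-flows $f=x_0,x_1,\dots,x_\ell=g$, possibly with zeros, such that consecutive flows are equal or adjacent. Repeating one of them if necessary, we take $\ell$ even. By Lemma~\ref{lem:shift}(i), choose for each even $i$ an $a$-shift $s_i$ such that $x_i+s_i$ is $b$-free, with $s_0=s_\ell=0$. For each odd $i$, choose a $b$-shift $s_i$ such that $x_i+s_i$ is $a$-free. Then for $0\le i<\ell$,
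\[
x_i+s_i\ \sim\ x_i+s_i+s_{i+1}\ \sim\ x_{i+1}+s_i+s_{i+1}\ \sim\ x_{i+1}+s_{i+1}.
\]
Indeed, the first and last relations hold by Observation~\ref{obs:free}. In particular the two middle flows are nowhere-zero, and they are equal or adjacent. It follows that $f\sim g$.
\end{proof}

\begin{theorem}\label{thm:large}
If $A$ is an abelian group with $|A|\ge3^{10}$, then $\F(G,A)$ is connected for every 2-edge-connected graph $G$.
\end{theorem}

\begin{proof}
Any two flows take their values in a finitely generated subgroup with at least $3^{10}$ elements. So we may assume that $A$ is a product of $r$ non-trivial cyclic groups. Apply Theorem~\ref{thm:main} if $r\ge6$, and Lemma~\ref{lem:cyclic} if $r\le5$.
\end{proof}

\section{Direct products of three groups}\label{sec:three}

We return to the setting of Section~\ref{sec:main}, now with $r=3$. In the next two lemmas, $G$ is 3-edge-connected and all colorings use the colors $1,2,3$.

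\begin{lemma}\label{lem:unfrozen}
For every coloring and every edge $e$, some sequence of steps recolors $e$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:trees}, there is a partition $I_1,I_2,I_3$ of $E(G)\setminus\{e\}$ such that the three sets $I_j\cup\{e\}$ are removable. Their sizes add up to $\e(G)+2$. So by Lemma~\ref{lem:aug}, in every coloring there is a $j$ such that some edge of $I_j\cup\{e\}$ can take color $j$. Keep performing such steps. Each edge other than $e$ is recolored at most once, so $e$ is eventually recolored.
\end{proof}

The next lemma was suggested by a theorem of Hanaka, Iwamasa, Kobayashi, Okada and Saito~\cite[Theorem~3]{HIKOS}. They showed that the only obstruction to reconfiguring a sequence of disjoint matroid bases comes from elements that can never move.

\begin{lemma}\label{lem:meet}
Let $c_0$ and $d_0$ be colorings such that all color classes of $d_0$ are removable. Then some coloring can be reached by steps both from $c_0$ and from $d_0$.
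\end{lemma}

\begin{proof}
Steps keep all classes removable, since an edge that can take color $j$ is not a bridge of the graph obtained by deleting the class $j$. Among the pairs $(c,d)$ with $c$ reachable from $c_0$ and $d$ reachable from $d_0$, call \emph{optimal} those that agree on the most edges.

Let $(c,d)$ be optimal. Then no edge of $d^{-1}(j)$ can take color $j$ in $c$. By Lemma~\ref{lem:aug} we have $|c^{-1}(j)|\ge|d^{-1}(j)|$ for all $j$, and summing over $j$ shows that equality holds.

Suppose that an edge $e$ can take color $j$ in $d$. The set $d^{-1}(j)\cup\{e\}$ is removable and larger than $c^{-1}(j)$, so one of its edges can take color $j$ in $c$. By the previous paragraph, this edge is $e$. Giving color $j$ to $e$ in both colorings loses no agreement. Hence the new pair is optimal, and we already had $c(e)=d(e)$.

By induction, every sequence of steps from $d$ can also be performed from $c$, and it only recolors edges on which $c$ and $d$ agree. Lemma~\ref{lem:unfrozen} now gives $c=d$.
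\end{proof}

A \emph{safe move} adds an element of some $A_j$ along a cycle on which no flow value lies in $A_j$. The reverse of a safe move is safe. If a coloring certifies the flow, then adding an element of $A_j$ along a cycle with no edge of color $j$ is safe. In particular, the moves in Observation~\ref{obs:step} are safe.

\begin{theorem}\label{thm:three}
Let $A$ be a product of three non-trivial abelian groups. Then $\F(G,A)$ is connected for every 2-edge-connected graph $G$. If $G$ is 3-edge-connected, safe moves suffice.
\end{theorem}

\begin{proof}
We may assume that $G$ is 3-edge-connected. Let $d_0$ be a coloring with removable classes $I_1,I_2,I_3$. Each $e\in I_j$ lies on a cycle $C_e$ that meets $I_j$ only in $e$, so $d_0$ certifies the flow $h$ defined by $h_j=\sum_{e\in I_j}\alpha_j\chi_{C_e}$. We connect an arbitrary nowhere-zero flow $f$ to $h$.

By Lemma~\ref{lem:meet} and Observation~\ref{obs:step}, safe moves turn $f$ and $h$ into two flows certified by the same coloring. By Lemma~\ref{lem:unfrozen}, some further sequence of steps recolors every edge at least once. Carry it out on both flows, as in the proof of Observation~\ref{obs:step}, and call the results $f'$ and $h'$. Coordinate $j$ of an edge is set to $\alpha_j$ when the edge receives color $j$, and it does not change while the edge keeps this color. Hence $h'_j-f'_j$ vanishes on the edges of color $j$. By Lemma~\ref{lem:dec}(i), we can turn $f'_j$ into $h'_j$ along cycles with no edge of color $j$, for $j=1,2,3$ in turn.
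\end{proof}

Two factors are not enough, as $\F(K_{3,3},\Z_2^2)$ is disconnected~\cite[Section~4]{EHLMNS}. In the proof of Theorem~\ref{thm:large} we can now use Theorem~\ref{thm:three} when $r\ge3$ and Lemma~\ref{lem:cyclic} when $r\le2$, which improves the bound.

\begin{corollary}
If $A$ is an abelian group with $|A|\ge3^7=2187$, then $\F(G,A)$ is connected for every 2-edge-connected graph $G$.
\end{corollary}

\section{Integer flow reconfiguration}\label{sec:int}

A \emph{lift} of a $\Z_k$-flow is a $k$-flow congruent to it modulo $k$. We need the following theorem of Tutte (see also \cite[Theorem~2.3]{EHLMNS}).

\begin{theorem}[\cite{Tutte54}]\label{thm:lift}
For $k\ge2$, every $\Z_k$-flow has a lift.
\end{theorem}

Goel~\cite{Goel} showed how to lift moves of value $\pm1$ or $\pm2$. We show that safe moves can be lifted as well. The first paragraph of the proof is the argument of \cite[Lemma~5.5]{EHLMNS}.

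\begin{lemma}\label{lem:liftmove}
Let $k=pq$ with $p,q\ge2$. Let $f$ be a nowhere-zero $\Z_k$-flow in a graph $G$, let $C$ be a cycle on which no value of $f$ is a multiple of $q$, and let $t\ge0$ be an integer. Then all lifts of $f$ and of $f+tq\chi_C$ lie in one component of $\F(G,k)$.
\end{lemma}

\begin{proof}
Two lifts of the same nowhere-zero flow differ by $k$ times a $2$-flow. Adding its edge-disjoint cycles one at a time connects them in $\F(G,k)$, since each edge always carries its value in one of the two lifts.

By Theorem~\ref{thm:lift} there is a $q$-flow $R$ congruent to $f$ modulo $q$. After reversing some edges we have $R\ge0$, and $R\ge1$ on $C$. The flow $t(\chi_C+pR)$ is then non-negative. By Lemma~\ref{lem:dec}(ii), it is a sum of flows $\chi_D$ over directed cycles $D\subseteq\supp(R)$. As $pq=k$, adding $q$ along these cycles in turn leads from $f$ to $f+tq\chi_C$. The intermediate flows are congruent to $R$ modulo $q$ and equal to $f$ outside $\supp(R)$, so they are nowhere-zero.

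It now suffices to find adjacent lifts of two consecutive flows $g-q\chi_D$ and $g$ of this sequence. The $\Z_k$-flow $g-R$ takes its values in $q\Z_k\cong\Z_p$, so Theorem~\ref{thm:lift} gives a $p$-flow $Y$ with $g\equiv R+qY\pmod k$. Since $1\le R\le q-1$ on $D$, the flow $R-q\chi_D$ is also a $q$-flow. Thus $(R-q\chi_D)+qY$ and $R+qY$ are both bounded in absolute value by $q-1+q(p-1)=k-1$. They are the required lifts.
\end{proof}

\begin{theorem}
If $k$ has at least three distinct prime divisors, for instance if $k=30$, then $\F(G,k)$ is connected for every 2-edge-connected graph $G$.
\end{theorem}

\begin{proof}
We may assume that $G$ is 3-edge-connected. Write $k=p_1p_2p_3$ with pairwise coprime $p_j\ge2$. Then $\Z_k=A_1\times A_2\times A_3$, where $A_j$ consists of the multiples of $k/p_j$. By Theorem~\ref{thm:three}, the reductions modulo $k$ of any two nowhere-zero $k$-flows are joined by safe moves. Apply Lemma~\ref{lem:liftmove} to each move, with $q=k/p_j$ for the appropriate $j$. If the two reductions are equal, apply it with the first paragraph of its proof alone.
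\end{proof}

\section{Conclusion}\label{sec:ccl}

\subsection*{Higher connectivity}
By Theorem~\ref{thm:nwt}, a 4-edge-connected graph has two edge-disjoint spanning trees that avoid any one prescribed edge. For such a graph $G$, the proofs of Sections~\ref{sec:three} and~\ref{sec:int} work with two colors instead of three; the sizes in Lemma~\ref{lem:unfrozen} then add up to $\e(G)+1$. In particular, $\F(G,\Z_2^2)$ and $\F(G,6)$ are connected.

\subsection*{Final remarks}
The recoloring argument needs a direct product, so it says nothing about small groups of prime order. The group $\Z_5$ does not solve Problem~\ref{pb:group} \cite[Section~3]{EHLMNS}. It would be interesting to know whether every abelian group of order at least $6$ does.

\end{document}
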